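\documentclass{llncs}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\nca}{{\sf NCA}}
\newcommand{\sn}{{\sf SN}}
\newcommand{\ssn}{{\sf Star-SN}}
\newcommand{\opt}{{\sf opt}}
\newcommand{\X}{\hat{X}}
\newcommand{\Y}{\hat{Y}}

\begin{document}

\title{A Square-Root Approximation for \\ Node-Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
{\sf Node-Connectivity Augmentation} ({\nca}) asks for the fewest new edges that make an undirected
graph satisfy given pairwise node-connectivity requirements. Its directed version reduces to a star
survivable network problem at the loss of a factor $2$. For undirected graphs the known reduction
loses a factor of order $k$, the maximum requirement, and the best known ratio was Nutov's $O(k\ln^2 k)$.
We give a randomized algorithm with ratio $O(\sqrt{k}\ln^2 k)$, the first ratio sublinear in $k$.
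If the number $n$ of nodes exceeds a certain constant times $k$, we find a solution with
$O(\ln^3 k)\cdot\opt+O(k)$ edges.

These guarantees are relative to the standard LP-relaxation, for which the exponent $1/2$ is optimal:
we show that its integrality gap is $k^{1/2\pm o(1)}$. The same construction shows that the
integrality gap of the general {\sf Survivable Network} problem is $n^{1-o(1)}$.
\end{abstract}

\section{Introduction}

A connectivity augmentation problem asks how many links must be added to an existing network
before it survives prescribed numbers of failures. We study node failures in undirected graphs, with
arbitrary requirements. Let $\kappa_J(s,t)$ be the maximum number of $st$-paths in a graph $J$ that
share no edge and no internal node. Graphs may have parallel edges.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\noindent {\sf Node-Connectivity Augmentation} ({\nca}) \\
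{\em Instance:} An undirected graph $G=(V,E)$ and integer requirements $r_{st}=r_{ts}\ge 0$ on pairs of nodes. \\
{\em Objective:} Find a smallest multiset $I$ of new edges, with arbitrary ends, such that
$\kappa_{G+I}(s,t)\ge r_{st}$ for all pairs $s,t$.
\end{minipage}}\end{center}

We write $n=|V|$ and let $k\ge 2$ be an upper bound on the requirements, given in unary.
The cuts of the problem are described by bisets.

\begin{definition}
A {\em biset} is a pair $\X=(X,X^+)$ with $X\subseteq X^+\subseteq V$. Its {\em boundary} is
$\Gamma(\X)=X^+\setminus X$, its {\em co-set} is $X^*=V\setminus X^+$, and its {\em co-biset} is
$\X^*=(X^*,V\setminus X)$. An edge between $X$ and $X^*$ {\em covers} $\X$.
Let $d_J(\X)$ be the number of edges of $J$ that cover $\X$, and put
\begin{align*}
\psi_J(\X)&=|\Gamma(\X)|+d_J(\X), \qquad r(\X)=\max\{r_{st}:s\in X,\ t\in X^*\},\\
h_J(\X)&=\max\{r(\X)-\psi_J(\X),0\},
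\end{align*}
where the maximum of the empty set is $0$.
\end{definition}

By Menger's Theorem, $I$ is feasible exactly when $d_I\ge h_G$. The {\em standard LP} has a variable
$x_e\ge 0$ for every pair $e$ of nodes. It minimizes $\sum_e x_e$, subject to the pairs covering each $\X$
having total value at least $h_G(\X)$. It can be solved in polynomial time, since its separation problem is a
minimum cut problem. We denote its value by $\tau=\tau(G)$ and the integral optimum by $\opt=\opt(G)$.
We assume that $G$ is not already feasible, so $\tau\ge1$.

Several relatives of {\nca} are well understood, see Table~1. Frank \cite{Frank} solved the
undirected edge-connectivity version exactly. Kortsarz and Nutov \cite{KN-aug} gave the optimal ratio
$O(\ln n)$ for directed graphs. Both algorithms first attach a star of new edges to an auxiliary node,
and then replace the star by edges between the original nodes.
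For undirected {\nca}, the star can be computed with ratio $O(\ln^2k)$ \cite{N-aug,KN}.
However, the known replacement spends order $k$ edges on each edge of the star, which gives the
ratios $O(k\ln n)$ \cite{KN-aug} and $O(k\ln^2k)$ \cite{N-aug}. A ratio polylogarithmic in $k$ is
unlikely, as {\nca} is {\sf Label-Cover} hard \cite{N-hard}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||l|l|} \hline
{\em Problem} & {\em Previous} & {\em This paper} \\ \hline\hline
Undirected edge-connectivity & in P \cite{Frank} & \\ \hline
Directed {\nca} & $\Theta(\ln n)$ \cite{KN-aug} & \\ \hline
Rooted {\nca} & $O(\ln^2k)$ \cite{N-aug} & \\ \hline
{\nca} & $O(k\ln n)$ \cite{KN-aug}, $O(k\ln^2k)$ \cite{N-aug} & $O(\sqrt k\ln^2k)$ \\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{Approximation ratios for minimum size augmentation with non-uniform requirements.}
\vspace*{-0.5cm}
\end{table}

Recent work gives constant ratios for uniform requirements, even with edge-costs \cite{BN,kCS}.
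It also gives ratio $O(k+\ln n)$ for raising by one the connectivity of prescribed pairs in a
$k$-connected graph \cite{LMT}. As far as we know, no ratio sublinear in $k$ was known for {\nca}.

Our algorithms are randomized and run in polynomial time. They always return a feasible solution, and
meet the stated bound with probability at least $1/2$.

\begin{theorem}\label{t:main}
{\nca} admits an algorithm that computes a solution with $O(\sqrt k\ln^2k)\cdot\tau$ edges.
\end{theorem}

Our lower bound applies also to the following more general problem.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\noindent {\sf Survivable Network} ({\sn}) \\
{\em Instance:} An undirected graph with edge-costs, and requirements $r_{st}$. \\
{\em Objective:} Find a cheapest subgraph $J$ with $\kappa_J(s,t)\ge r_{st}$ for all pairs $s,t$.
\end{minipage}}\end{center}

The standard LP for {\sn} has variables $0\le x_e\le1$, and asks that the edges covering $\X$ have
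total value at least $r(\X)-|\Gamma(\X)|$. Chakraborty, Chuzhoy and Khanna \cite{CCK} showed that its
integrality gap is $\tilde\Omega(k^{1/3})$; see \cite{CLNV} for the directed rooted version.
Chuzhoy and Khanna \cite{CK} gave ratio $O(k^3\ln n)$.

\begin{theorem}\label{t:gap}
For infinitely many $n$ there are instances with $n$ nodes and $k\le n$ on which the standard LP has
integrality gap $\Omega(\sqrt n/\ln^3n)$ for {\nca}, and $\Omega(n/\ln^4n)$ for {\sn}.
For {\sn} the gap is always $O(n)$.
\end{theorem}

\begin{corollary}
The worst integrality gap of the standard LP is $k^{1/2\pm o(1)}$ for {\nca} and $n^{1-o(1)}$ for {\sn}.
\end{corollary}

Thus Theorem~\ref{t:main} is optimal up to logarithmic factors among guarantees relative to $\tau$.
We do not prove a matching hardness of approximation, and a different lower bound on $\opt$ might
lead to a smaller exponent.

\section{Relations between {\nca} and {\ssn} problems}

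{\ssn} is the case of {\sn} in which the edges of positive cost share a common end.
Kortsarz and Nutov \cite{KN} studied it, with node capacities, in connection with source location.
We need it in the following form.

\begin{definition}
A {\em transversal} of a graph $J$ on $V$ is a vector $y\in\mathbb{R}_+^V$ with $y(X)\ge h_J(\X)$ for every
biset $\X$. Its {\em size} is $y(V)$, and $t^*(J)$ is the minimum size of a transversal.
\end{definition}

The degrees of an LP solution form a transversal. Hence
\begin{equation}\label{e:deg}
t^*(J)\le 2\tau(J)\le 2\,\opt(J) .
\end{equation}

Inclusion, intersection and union of bisets are taken coordinatewise, and
$\X\setminus\Y=\X\cap\Y^*$. The functions $\psi_J$ and $r$ do not change when a biset is replaced by its
co-biset. We use the standard inequalities
\begin{align}
\psi_J(\X)+\psi_J(\Y)&\ge\psi_J(\X\cap\Y)+\psi_J(\X\cup\Y) , \label{e:sub}\\
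\psi_J(\X)+\psi_J(\Y)&\ge\psi_J(\X\setminus\Y)+\psi_J(\Y\setminus\X) . \label{e:pos}
\end{align}
The first is checked separately for each node and each edge, and the second is the first applied to $\X,\Y^*$.
For any $m\ge0$, both remain true for the function $\psi_J(\X)+m(X)$.

\begin{lemma}\label{l:star}
An integral transversal of $J$ of size at most $\alpha\cdot t^*(J)$ can be computed in polynomial time, with
{\em (i)} $\alpha=O(\ln^2k)$, and also with {\em (ii)} $\alpha=O(\ln(nk))$.
\end{lemma}
\begin{proof}
Part (i) is known. It is proved in \cite[Sections 5 and 6]{KN}, building on \cite{N-aug}, that
undirected {\ssn} with edge-costs and node capacities admits a polynomial time algorithm whose
solution costs $O(\ln^2k)$ times the value of the standard LP.
Apply this to $J$ with zero costs and unit capacities, together with a new node $a$ of capacity $k$
that is joined to every node by $k$ parallel edges of cost $1$.
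A biset with $a$ on its boundary imposes no constraint. By symmetry, the other constraints say
exactly that the numbers of edges from $a$ to the nodes form a transversal.
As $h_J\le k$, the LP value is $t^*(J)$.

For (ii) we use the greedy algorithm, as in \cite{KN-aug}, and compare it with $t^*=t^*(J)$.
For $m\in\mathbb{Z}_+^V$ and an ordered pair $(s,t)$ let
$$\Delta_{st}=\max\bigl\{0,\ r_{st}-\min\{\psi_J(\X)+m(X):s\in X,\ t\in X^*\}\bigr\} .$$
Each $\Delta_{st}$ is found by a minimum cut computation, and $m$ is a transversal exactly when
$\Phi=\sum\Delta_{st}$ is zero. Let $y$ be a transversal of size $t^*$.
If $\Delta_{st}>0$, then by (\ref{e:sub}) the minimum has a unique smallest minimizer $\X$.
Increasing $m_v$ by one for any $v\in X$ decreases $\Delta_{st}$, and $y(X)\ge h_J(\X)\ge\Delta_{st}$.
Averaging with weights $y_v$, some increment decreases $\Phi$ by at least $\Phi/t^*$.
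For $m=0$ we have $\Phi\le n^2k$, so $1+t^*\ln(n^2k)$ greedy increments suffice.
Finally, $t^*\ge1$ unless $m=0$ is a transversal.
\qed
\end{proof}

A small transversal can be replaced by a clique.

\begin{lemma}\label{l:clique}
From an integral transversal $m$ of $J$ one can compute a feasible augmentation of $J$ with at most
$m(V)^2/2$ edges.
\end{lemma}
\begin{proof}
Join every two nodes $u,v$ by $m_um_v$ edges. A biset $\X$ is covered
$m(X)\,m(X^*)\ge h_J(\X)^2\ge h_J(\X)$ times.
\qed
\end{proof}

By (\ref{e:deg}), the two lemmas give a solution with $O(\alpha^2\tau^2)$ edges, which is good enough when
$\tau$ is small. For large $\tau$ we have one algorithm for graphs with few nodes and another for
graphs with many nodes.

\begin{theorem}\label{t:few}
{\nca} admits an algorithm that computes a solution with $O(\sqrt n\ln^{3/2}(nk))\cdot\tau$ edges.
\end{theorem}

\begin{theorem}\label{t:many}
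There is an absolute constant $C$ such that {\nca} with $n\ge Ck$ admits an algorithm that computes a
solution with $O(\ln^3k)\cdot\tau+O(k)$ edges.
\end{theorem}

These imply Theorem~\ref{t:main}. If $n<Ck$, apply Theorem~\ref{t:few}.
If $\tau\le\sqrt k/\ln^2k$, then Lemmas \ref{l:star}(i) and \ref{l:clique} give
$O(\tau^2\ln^4k)=O(\sqrt k\ln^2k)\cdot\tau$ edges.
In the remaining case $n\ge Ck$ and $k\le\tau\sqrt k\ln^2k$, so Theorem~\ref{t:many} gives the bound.

The ideas behind the two theorems are as follows.
For Theorem~\ref{t:few} we sample from the LP solution until the deficiency of every set is small
compared with its size. The residual graph then has a small transversal, however large $\tau$ was, and a
clique completes the solution. Treating small sets by an LP and large sets by a hitting set
is in the spirit of the algorithms for {\sf Directed Steiner Forest} \cite{FKN,BBMRY}.

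For Theorem~\ref{t:many} we replace the center of the star by an expander on $O(k)$ nodes.
Removing one edge of the star creates only $O(k^2)$ maximal violated bisets, so $O(\ln k)$ random edges
into the expander take its place. This count is a relative of Nutov's bound on the overlap of minimal
bisets \cite{N-aug}. We prove it by a set-pair argument in the style of Bollob\'as \cite{Bol}, with the
sampling rate used in \cite{CK}.

\section{Proof of Theorem~\ref{t:few}}

Let $x$ be an optimal solution of the standard LP.

\begin{lemma}\label{l:sample}
Let $\rho\ge1$ be an integer and let $M=\lceil\tau\ln(3kn^{\rho+2})\rceil$. Obtain $J$ from $G$ by adding $M$
independent edges, each equal to $e$ with probability $x_e/\tau$. Then with probability at least $1/2$,
$$h_J(\X)\le|X|/\rho\quad\mbox{for every biset }\X .$$
\end{lemma}
\begin{proof}
A set $X$ is the inner part of too many bisets for a direct union bound, so we first eliminate the boundary.
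For a graph $H$, a set $X$ and a node $t\notin X$, let $N_H(X)$ be the set of neighbors of $X$ outside $X$, and put
$$\hat Z_H=\bigl(X,\ (X\cup N_H(X))\setminus\{t\}\bigr), \qquad f_H(X,t)=\psi_H(\hat Z_H) .$$
Thus $f_H(X,t)$ is the number of neighbors of $X$ other than $t$, plus the number of edges between $X$ and $t$.
We use two properties of $f$.
\begin{itemize}
\item[(a)] If $\X$ has inner part $X$ and $t\in X^*$, then $\psi_H(\X)\ge f_H(X,t)$. Indeed, each neighbor
other than $t$ lies in $\Gamma(\X)$ or is an end of an edge that covers $\X$.
\item[(b)] Adding an edge to $H$ never decreases $f_H(X,t)$, and adding an edge that covers $\hat Z_H$
increases it by one.
\end{itemize}

Fix a triple $(X,s,t)$ with $s\in X$ and $t\notin X$. Let $H_i$ be the graph after $i$ samples, and let
$\Delta_i=\max\{r_{st}-f_{H_i}(X,t),0\}$. Suppose that $\Delta_i=j\ge1$. Since $G\subseteq H_i$,
$$h_G(\hat Z_{H_i})\ge r_{st}-\psi_{H_i}(\hat Z_{H_i})=j .$$
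So the next sample covers $\hat Z_{H_i}$ with probability at least $j/\tau$.
By (b), for every integer $d\ge1$,
$$\mathbb{E}\left[\binom{\Delta_{i+1}}{d}\ \middle|\ H_i\right]
\le\binom jd-\frac j\tau\binom{j-1}{d-1}=\Bigl(1-\frac d\tau\Bigr)\binom jd\le e^{-d/\tau}\binom jd .$$
The final bound is trivial for $j=0$. As $\Delta_0\le k$, we get
$$\Pr[\Delta_M\ge d]\le\mathbb{E}\binom{\Delta_M}{d}\le k^de^{-dM/\tau}\le(3n^{\rho+2})^{-d} .$$

There are at most $n^{\rho d+2}\le n^{(\rho+2)d}$ triples with $|X|\le\rho d$.
If a triple has $\Delta_M>|X|/\rho$, then $|X|\le\rho d$ for $d=\Delta_M\ge1$.
Such a triple therefore exists with probability at most $\sum_{d\ge1}3^{-d}=1/2$.

Suppose there is none. Given $\X$ with $h_J(\X)>0$, choose $s\in X$ and $t\in X^*$ with $r_{st}=r(\X)$.
By (a), $h_J(\X)\le r_{st}-f_J(X,t)\le|X|/\rho$.
\qed
\end{proof}

Let $\lambda=\ln(nk)$. The algorithm is as follows.

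\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\begin{enumerate}
\item If $\tau\le\sqrt{n/\lambda}$, let $J=G$. Otherwise let $J$ be the graph of Lemma~\ref{l:sample} for
$\rho=\lceil\sqrt{n\lambda}\rceil$.
\item Compute an integral transversal of $J$ by Lemma~\ref{l:star}(ii).
\item Add to $J$ the edges given by Lemma~\ref{l:clique}.
\end{enumerate}
\end{minipage}}\end{center}

The result is always feasible. In the first case the algorithm adds
$O(\lambda^2\tau^2)=O(\sqrt n\,\lambda^{3/2})\cdot\tau$ edges.
In the second case Step~1 adds $O(\rho\lambda\tau)=O(\sqrt n\,\lambda^{3/2})\cdot\tau$ edges.
With probability at least $1/2$, the constant vector $1/\rho$ is a transversal of $J$.
Then $t^*(J)\le n/\rho$, and Step~3 adds $O(\lambda^2n^2/\rho^2)=O(\lambda n)$ edges.
This is $O(\sqrt n\,\lambda^{3/2})\cdot\tau$, because $\tau>\sqrt{n/\lambda}$.
Theorem~\ref{t:few} follows.

\section{Proof of Theorem~\ref{t:many}}

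We use explicit expanders (see \cite{HLW}). There is an absolute integer constant $c$ such that for every
$N$ one can construct in polynomial time a multigraph on $N$ nodes with maximum degree at most $c$, in which
at least $|A|$ edges leave every set $A$ of at most $N/2$ nodes.

Let $C=4(c+1)$, and fix any $R\subseteq V$ with $|R|=Ck$. Let $G_0$ be $G$ together with such an expander
on $R$. This adds $O(k)$ edges. Throughout this section, $J$ denotes a graph on $V$ that contains $G_0$.
We call a biset $\X$ {\em small} if $|X\cap R|\le ck$.

\begin{lemma}\label{l:side}
Suppose that $\psi_J(\X)\le k$. Then $\X$ or $\X^*$ is small. If $\X$ is small, then $|X^+\cap R|\le|R|/4$.
\end{lemma}
\begin{proof}
For the first statement we may assume that $|X\cap R|\le|X^*\cap R|$.
An expander edge leaving $X\cap R$ ends in $\Gamma(\X)$ or covers $\X$. Hence
$|X\cap R|\le c|\Gamma(\X)|+d_J(\X)\le ck$. For the second statement, $|X^+\cap R|\le ck+k=|R|/4$.
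\qed
\end{proof}

The following notion describes a solution in which only a part of the star has been replaced by real edges.

\begin{definition}
For $m\in\mathbb{Z}_+^V$, the pair $(J,m)$ is {\em valid} if $\psi_J(\X)+m(X)\ge r(\X)$ for every small biset $\X$.
\end{definition}

In particular, $(J,m)$ is valid if $m$ is an integral transversal of $J$.

\begin{lemma}\label{l:finish}
Let $(J,m)$ be valid. Joining every node $u$ to every node of $R\setminus\{u\}$ by $m_u$ edges makes $J$ feasible.
Consequently, $\opt(J)\le|R|\cdot m(V)$.
\end{lemma}
\begin{proof}
Let $h_J(\X)>0$. Then $\psi_J(\X)<k$. By Lemma~\ref{l:side} and symmetry, we may assume that $\X$ is small, and then
there is $w\in X^*\cap R$. There are at least $m(X)\ge h_J(\X)$ new edges between $X$ and $w$.
\qed
\end{proof}

\begin{lemma}\label{l:max}
Let $(J,m)$ be valid, let $m_u\ge1$, and obtain $m'$ from $m$ by decreasing $m_u$ by one.
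Put $\varphi(\X)=\psi_J(\X)+m'(X)$. Then the family
$${\cal F}=\{\X:\X\mbox{ is small and }\varphi(\X)<r(\X)\}$$
has at most $ek^2$ inclusion-maximal members.
\end{lemma}
\begin{proof}
By validity, every small biset satisfies $\varphi(\X)\ge r(\X)-1$, and it satisfies $\varphi(\X)\ge r(\X)$ if $u\notin X$.
So every $\X\in{\cal F}$ has $u\in X$, $\varphi(\X)=r(\X)-1$ and $|\Gamma(\X)|\le k-1$.
For each $\X\in{\cal F}$ fix a pair $P(\X)=\{s,t\}$ with $s\in X$, $t\in X^*$ and $r_{st}=r(\X)$.
We claim that for $\X,\Y\in{\cal F}$,
\begin{equation}\label{e:union}
P(\X)\cap\Gamma(\Y)=P(\Y)\cap\Gamma(\X)=\emptyset\quad\Longrightarrow\quad\X\cup\Y\in{\cal F} .
\end{equation}

Arrange the four {\em corners} $\X\cap\Y$, $\X\cap\Y^*$, $\X^*\cap\Y$, $\X^*\cap\Y^*$ in a table with rows
$\X,\X^*$ and columns $\Y,\Y^*$. Under the hypothesis of (\ref{e:union}), each node of the two pairs lies in the
inner part of one corner and in the co-sets of the other three.
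The pair $P(\X)$ occupies one corner in each row, and these corners have requirement at least $r(\X)$.
Likewise $P(\Y)$ occupies one corner in each column, and these have requirement at least $r(\Y)$.

If one pair occupies a full row or column, then some diagonal has one corner occupied by $P(\X)$ and the
other by $P(\Y)$. Otherwise each pair occupies a diagonal, and we take the diagonal of the pair with the larger requirement.
In both cases some diagonal has total requirement at least $r(\X)+r(\Y)$.

Suppose this diagonal is $\X\setminus\Y$, $\Y\setminus\X$. Both of these bisets are small, and their inner parts
avoid $u$. By (\ref{e:pos}),
$$r(\X)+r(\Y)-2=\varphi(\X)+\varphi(\Y)\ge r(\X\setminus\Y)+r(\Y\setminus\X)\ge r(\X)+r(\Y) ,$$
a contradiction. Since $\X^*\cap\Y^*$ is the co-biset of $\X\cup\Y$, we conclude that
$r(\X\cap\Y)+r(\X\cup\Y)\ge r(\X)+r(\Y)$. The biset $\X\cap\Y$ is small, so (\ref{e:sub}) gives
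$$\varphi(\X\cup\Y)\le r(\X)+r(\Y)-2-\bigl(r(\X\cap\Y)-1\bigr)\le r(\X\cup\Y)-1 .$$
By Lemma~\ref{l:side}, $\X\cup\Y$ or its co-biset is small. By the same lemma, $X^*\cap Y^*$ contains at
least $|R|/2>ck$ nodes of $R$. So $\X\cup\Y$ is the small one, which proves (\ref{e:union}).

Now put each node into a set $T$ independently with probability $1/k$. For a maximal member $\X$, consider the event that
$P(\X)\subseteq T$ and $\Gamma(\X)\cap T=\emptyset$. Its probability is at least
$k^{-2}(1-1/k)^{k-1}\ge1/(ek^2)$. By (\ref{e:union}), the events of two distinct maximal members are disjoint.
Hence there are at most $ek^2$ such members.
\qed
\end{proof}

Let $\ell=\lceil4\log_2k\rceil$. A {\em fan} at $u$ consists of edges $uw_1,\ldots,uw_\ell$, where the $w_i$ are
independent uniform nodes of $R$ and loops are discarded.

\begin{lemma}\label{l:fan}
In the setting of Lemma~\ref{l:max}, let $J'$ be $J$ together with a fan at $u$.
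Then $(J',m')$ is valid with probability at least $1-e/k^6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:side}, the co-set of a given maximal member of ${\cal F}$ misses all the $w_i$ with probability
at most $4^{-\ell}\le k^{-8}$. By Lemma~\ref{l:max}, with probability at least $1-e/k^6$ this happens for no maximal member.
Then every $\X\in{\cal F}$ has $u\in X$ and some $w_i\in X^*$, so the fan covers it.
One covering edge is enough, as $\varphi(\X)=r(\X)-1$.
\qed
\end{proof}

The algorithm never has to test validity. Its last step repairs the rare failures.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\begin{enumerate}
\item Construct $G_0$, and compute an integral transversal $m$ of $G$ by Lemma~\ref{l:star}(i).
\item For every node $u$, add $m_u$ independent fans at $u$ to $G_0$. Let $J$ be the resulting graph.
\item Compute an integral transversal of $J$ by Lemma~\ref{l:star}(i), and add the edges that
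Lemma~\ref{l:finish} gives for it.
\end{enumerate}
\end{minipage}}\end{center}

The result is feasible by Lemma~\ref{l:finish}. Let $\alpha=O(\ln^2k)$ be as in Lemma~\ref{l:star}(i), and let
$\sigma=m(V)\le2\alpha\tau$. Steps 1 and 2 add $O(k)+\ell\sigma$ edges.

To analyze Step~3, add the fans one at a time, and maintain a vector $\mu$ that forms a valid pair with the
current graph. Initially $\mu=m$. After adding a fan at $u$, decrease $\mu_u$ by one if this preserves validity,
and otherwise leave $\mu$ unchanged. At all times $\mu_u$ is at least the number of fans still to be added at $u$,
so Lemma~\ref{l:fan} applies at every step. At the end, $\mathbb{E}[\mu(V)]\le e\sigma/k^6$.

By (\ref{e:deg}) and Lemma~\ref{l:finish}, $t^*(J)\le2|R|\,\mu(V)$. Step~3 therefore adds at most
$2\alpha|R|^2\mu(V)$ edges. This is $O(\sigma)$ in expectation, and hence $O(\sigma)$ with probability at least $1/2$.
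The total is $O(k+\sigma\ln k)=O(k+\tau\ln^3k)$, which proves Theorem~\ref{t:many}.

\section{Proof of Theorem~\ref{t:gap}}

We give every demand pair its own random system of disjoint paths in one sparse graph.
The LP spreads a unit of flow over these paths, while a small integral solution is unlikely to
traverse any of them. To keep a pair from using the other nodes, we join those nodes to both of its ends.
This device is due to Kortsarz, Krauthgamer and Lee \cite{KKL}.

Let $b$ be a large even integer, and put $N=2^b$ and $L=2b^2$. We define a graph $Q$, a subdivided layered de Bruijn graph.
It has a {\em main node} $(i,z)$ for every $0\le i\le L$ and $z\in\{0,1\}^b$.
It has a {\em middle node} $(i,y)$ for every $0\le i<L$ and $y\in\{0,1\}^{b+1}$.
The middle node $(i,y)$ is adjacent to $(i,z)$ and $(i+1,z')$, where $z$ and $z'$ are the first and the last $b$ bits of $y$.
The first coordinate of a node is its {\em level}. The graph $Q$ has $4NL$ edges.

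A string of $L+b$ bits defines a path from level $0$ to level $L$, which we call a {\em track}.
Its main node of level $i$ is given by bits $i+1,\ldots,i+b$, and its middle node of level $i$ by bits $i+1,\ldots,i+b+1$.

For every $i<L$ and $z\in\{0,1\}^{b-1}$, choose independently and uniformly a bijection from
$\{(i,0z),(i,1z)\}$ to $\{(i+1,z0),(i+1,z1)\}$. Following these bijections gives $N$ node-disjoint tracks.
A {\em $w$-system} consists of $w$ of them, chosen uniformly without replacement.
Each chosen track, considered by itself, comes from a uniformly random string.

Take $M=Nb$ independent $w$-systems. The node set $V$ consists of the nodes of $Q$ and two terminals $s_j,t_j$ for
each system $j$. Thus $n=\Theta(Nb^2)$. Let $U_j$ be the set of nodes on the tracks of system $j$, and let
$Z_j=V\setminus(U_j\cup\{s_j,t_j\})$. The simple graph $G$ contains no edge of $Q$. For each $j$, it joins
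\begin{itemize}
\item $s_j$ to the first node of each track of system $j$;
\item $t_j$ to the last node of each of these tracks;
\item both $s_j$ and $t_j$ to all nodes of $Z_j$.
\end{itemize}
The positive requirements are $r_{s_jt_j}=|Z_j|+1\le n$.
For {\nca} we take $w=\sqrt N$. For {\sn} we take $w=N$, and the available edges are those of $G$ at cost $0$
and those of $Q$ at cost $1$.

\begin{lemma}\label{l:frac}
In both instances the value of the standard LP is at most $4NL/w$.
\end{lemma}
\begin{proof}
Give every edge of $Q$ value $1/w$, and in the {\sn} instance give every edge of $G$ value $1$.
Let $s_j\in X$ and $t_j\in X^*$. Each node of $Z_j$ lies in $\Gamma(\X)$ or has an edge to $s_j$ or $t_j$ that covers $\X$.
Hence $\psi_G(\X)\ge|Z_j|$, and only the case of equality needs attention.
In that case $\Gamma(\X)\subseteq Z_j$, and every track of system $j$ starts in $X$ and ends in $X^*$.
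Each of these $w$ disjoint tracks then has an edge that covers $\X$.
\qed
\end{proof}

\begin{lemma}\label{l:int}
In both instances, with positive probability, every feasible solution uses more than $N/8$ edges besides those of $G$.
\end{lemma}
\begin{proof}
The set $V$ does not depend on the random choices. Fix a set $I$ of at most $N/8$ pairs of nodes,
consisting of edges of $Q$ in the case of {\sn}. At most $N/4$ nodes are ends of edges in $I$.
Fix $j$ such that $s_j,t_j$ are not among them.

If the requirement of $s_j,t_j$ is met by $G$ and any number of copies of the edges of $I$,
then $G+I$ has an $s_jt_j$-path that avoids $Z_j$. So $I$ contains a path within $U_j$ from the first node of a track
to the last node of a track. One of the following events must occur.
\begin{itemize}
\item[(a)] An edge of $I$ joins two different tracks of system $j$.
\item[(b)] The ends of some track $P$ of system $j$ are connected by edges of $I$ that have both ends on $P$.
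\end{itemize}

For {\sn}, event (a) is impossible. Every edge of $Q$ is incident to a middle node, and a track through a middle node
contains both of its neighbors. For {\nca}, condition on the $N$ disjoint tracks. Two given tracks are both chosen with
probability at most $(w/N)^2=1/N$, so (a) has probability at most $1/8$.

For (b), let $P$ be the track of a uniformly random string. A given node lies on $P$ with probability at most $1/N$.
Call an edge {\em long} if the levels of its ends differ by more than $b$. Whether these two ends lie on $P$ depends on
disjoint sets of bits. Hence the probability that some long edge of $I$ has both ends on $P$ is at most
$|I|/N^2\le1/(8N)$.

If the ends of $P$ are connected without long edges, then $P$ contains an end of an edge of $I$ in each of the
$b$ blocks of levels
$$\{2bi,\ 2bi+1,\ldots,\ 2bi+b-1\},\qquad i=0,\ldots,b-1 .$$
For block $i$ this event has probability at most $(N/4)/N=1/4$, and it depends only on bits $2bi+1,\ldots,2bi+2b$.
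The $b$ events are therefore independent, and all occur with probability at most $4^{-b}=N^{-2}$.
Summing over the $w\le N$ tracks, (b) has probability at most $1/8+1/N$.

So (a) or (b) occurs with probability at most $1/2$, independently for at least $M-N/4$ indices $j$.
There are at most $n^{N/4}$ choices of $I$, and $n\le N^2$ for large $b$.
The probability that some choice satisfies all the requirements is at most
$$2^{Nb/2}\cdot2^{-(Nb-N/4)}<1 .$$
This proves the lemma.
\qed
\end{proof}

By Lemmas \ref{l:frac} and \ref{l:int}, some choice of the systems has integrality gap at least
$w/(32L)=w/(64b^2)$. Since $n=\Theta(Nb^2)$ and $b=\Theta(\ln n)$, this is $\Omega(\sqrt n/\ln^3n)$ for $w=\sqrt N$,
and $\Omega(n/\ln^4n)$ for $w=N$.

The upper bound for {\sn} is standard randomized rounding, which we include for completeness.
Given an LP solution $x$, keep each edge $e$ independently with probability $\min\{1,16nx_e\}$.
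Suppose that the edges kept with probability $1$ leave a biset with deficiency $j\ge1$.
The other edges covering it have total value at least $j$, so in expectation at least $16nj$ of them are kept.
By the Chernoff bound, fewer than $j$ are kept with probability at most $e^{-2n}$.
There are $3^n$ bisets, and $3^ne^{-2n}<1/4$ for $n\ge2$. By Markov's inequality, with positive probability
the result is feasible and costs at most $32n$ times the cost of $x$.
This completes the proof of Theorem~\ref{t:gap}.

\begin{thebibliography}{99}

\bibitem{BN}
A.~Belgi and Z.~Nutov.
Constant-factor approximation algorithms for minimum-cost $k$-node-connectivity augmentation.
arXiv:2611.35858, 2026.

\bibitem{BBMRY}
P.~Berman, A.~Bhattacharyya, K.~Makarychev, S.~Raskhodnikova, and G.~Yaroslavtsev.
Approximation algorithms for spanner problems and Directed Steiner Forest.
{\em Information and Computation}, 222:93--107, 2013.

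\bibitem{Bol}
B.~Bollob\'as.
On generalized graphs.
{\em Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{CCK}
T.~Chakraborty, J.~Chuzhoy, and S.~Khanna.
Network design for vertex connectivity.
In {\em STOC}, pages 167--176, 2008.

\bibitem{CLNV}
J.~Cheriyan, B.~Laekhanukit, G.~Naves, and A.~Vetta.
Approximating rooted Steiner networks.
{\em ACM Transactions on Algorithms}, 11(2), 2014.

\bibitem{CK}
J.~Chuzhoy and S.~Khanna.
An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design.
In {\em FOCS}, pages 437--441, 2009.

\bibitem{kCS}
Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs.
Preprint, arXiv:2612.09940, 2026.

\bibitem{FKN}
M.~Feldman, G.~Kortsarz, and Z.~Nutov.
Improved approximation algorithms for Directed Steiner Forest.
{\em J. Computer and System Sciences}, 78(1):279--292, 2012.

\bibitem{Frank}
A.~Frank.
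Augmenting graphs to meet edge-connectivity requirements.
{\em SIAM J. Discrete Mathematics}, 5(1):25--53, 1992.

\bibitem{HLW}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
{\em Bull. Amer. Math. Soc.}, 43(4):439--561, 2006.

\bibitem{KKL}
G.~Kortsarz, R.~Krauthgamer, and J.~R.~Lee.
Hardness of approximation for vertex-connectivity network design problems.
{\em SIAM J. Computing}, 33(3):704--720, 2004.

\bibitem{KN-aug}
G.~Kortsarz and Z.~Nutov.
Tight approximation algorithm for connectivity augmentation problems.
{\em J. Computer and System Sciences}, 74(5):662--670, 2008.

\bibitem{KN}
G.~Kortsarz and Z.~Nutov.
Approximating source location and star survivable network problems.
arXiv:1210.4728.

\bibitem{LMT}
Y.~Long, S.~Mahabadi, and J.~Tarnawski.
Online vertex connectivity augmentation.
arXiv:2611.15669, 2026.

\bibitem{N-hard}
Z.~Nutov.
Approximating connectivity augmentation problems.
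{\em ACM Transactions on Algorithms}, 6(1), 2009.

\bibitem{N-aug}
Z.~Nutov.
Approximating node-connectivity augmentation problems.
{\em Algorithmica}, 63(1-2):398--410, 2012.

\end{thebibliography}

\end{document}
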